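\documentclass[11pt,leqno]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}

\newcommand{\ind}{\mathbf 1}
\def\P{\mathbb P}
\def\E{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\ub}{\bar u}
\newcommand{\GF}{\Gamma_F}
\newcommand{\GG}{\Gamma_G}

\begin{document}

\title{Exact doubly robust conformal prediction\\ for multivariate censored lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

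\begin{abstract}
Conformal prediction from censored lifetimes uses one model for the lifetimes and one for the
censoring. Existing doubly robust guarantees are asymptotic, or carry a remainder of order
$n^{-1/2}$ in the calibration size $n$. We give a product-limit calibration whose coverage is at
least $1-\alpha$ for every $n$ as soon as either model is correct. For continuous scores, a
randomised version has coverage exactly $1-\alpha$. No time horizon is needed, any monotone
function of several lifetimes may be predicted, and the lives may be censored at different times.
When both models are wrong, the coverage error of the randomised version is bounded by the product
of the two model errors, with no remainder. In particular, if hazards and censoring weights are
right up to factors $\GF$ and $\GG$, its miscoverage lies between $\alpha/B$ and $B\alpha$, where
$B=1+(\GF-1)(\GG-1)/(\sqrt{\GF}+\sqrt{\GG})^2$. We prove that no consistent procedure can improve
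the constant $B$, and that the calibration is asymptotically efficient when both models are
correct.
\end{abstract}

\noindent\textbf{Keywords:} conformal prediction; double robustness; joint-life insurance;
multivariate censoring; product-limit estimator.

\noindent\textbf{MSC:} 62G15; 62N01; 62C20.

\section{Introduction}

A contract written on several lives stays in force until a status fails, for instance at the first
or at the last death. Given the covariates of a new contract, one would like to name a time that
the status outlasts with probability $1-\alpha$, and to calibrate this time on a portfolio in which
most lifetimes are right censored. Two working models are involved, one for the lifetimes and one
for the censoring, and neither can be fully trusted. This paper determines how accurately the level
$1-\alpha$ can be attained in terms of the errors of the two models.

Our starting point is \citet{Bladt2026}, who extends the method of \citet{CandesLeiRen2023} to
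several lives. The lifetimes are capped at a horizon, and weighted conformal prediction
\citep{TibshiraniEtAl2019} is applied to the contracts followed that long. His Theorem~3 gives
finite-sample coverage when the probabilities of being followed are known, and his Theorem~4 gives
asymptotic coverage when they or the conditional quantiles are estimated consistently. If the lives
are censored at different times, the construction is confined to statuses of minimum type. For a
single lifetime, \citet{GuiEtAl2024} let the horizon adapt to the data, and
\citet{DavidovEtAl2025} and \citet{SesiaSvetnik2025} treat unobserved censoring times. Weighting the
uncensored observations gives finite-sample coverage up to a term of first order in the error of
the censoring model \citep{YiEtAl2025,YangZhao2026}. Second-order guarantees have come from
augmented inverse weighting, as in \citet{YangEtAl2024} for covariate shift and
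\citet{FarinaEtAl2025} for censoring, with extensions to time-varying covariates
\citep{WangEtAl2026} and to multistate histories \citep{Mao2026}. The bounds in these papers are the
sum of a product of model errors and a term of order $n^{-1/2}$, so they fall short of the nominal
level even when both models are correct. \citet{PaulEtAl2025} combine influence functions with
conformal risk control for coarsened data, and obtain finite-sample validity when some nuisance
functions are known. To our knowledge, no nontrivial procedure has been shown to have exact
coverage under either model, together with a two-sided product bound free of additive remainder.

We construct such a procedure. The new contract is added to the risk sets of a weighted
product-limit estimator, computed on the scale of the fitted score and with slightly modified
increments. Coverage then holds for every sample size if either model is correct
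(Theorem~\ref{thm:exact}). If both are wrong, the coverage error is controlled by the product of the
two errors alone (Theorems~\ref{thm:factor} and~\ref{thm:rates}). The deterministic version of the
procedure may overcover by an additional $O(1/n)$, and randomisation removes this term. We also
identify the worst-case limiting coverage under bounded model errors, and show that no consistent
procedure does better (Theorem~\ref{thm:lower}).

Several ingredients have predecessors. Placing a future observation in the risk sets goes back to
\citet{BerlinerHill1988}, see also \citet{CoolenYan2004}, and inverse-weighted product-limit
estimators are used by \citet{RobinsFinkelstein2000}. Scores built from a fitted conditional
distribution appear in \citet{ChernozhukovEtAl2021}, and randomising to obtain equality is familiar
from \citet{VovkEtAl2005}. Our proofs track a conditional error probability, as is done in adaptive
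trials \citep{MullerSchafer2001}. The constant $B$ is known in epidemiology as a bound on confounding
bias \citep{Lee2011}, and the lower bound uses hidden covariate types in the manner of
\citet{RobinsRitov1997} and \citet{BalakrishnanEtAl2023}.

\section{Observation model and general statuses}\label{sec:setup}

We first describe the data, and then show that every monotone status leads to a univariate
censoring problem.

\subsection{Setting}

Let $d\geq1$ and $\alpha\in(0,1)$, and put $\kappa=-\log(1-\alpha)$. A contract has covariates $W$
in a Euclidean space, lifetimes $X\in[0,\infty)^d$ and censoring times $C\in[0,\infty]^d$. We observe
$W$, $C$ and the componentwise minimum $Z=X\wedge C$.

\begin{assumption}[conditional independence]\label{as:cic}
$X\indep C\mid W$.
\end{assumption}

All models are fitted on an independent training fold, on which we condition throughout. The
calibration contracts $1,\ldots,n$ and the new contract $n+1$ are i.i.d., and only the covariates of
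the new contract are available. The \emph{coverage} of a region rule $\widehat R$ is
$\P(X\in\widehat R(W))$, where $(W,X)$ belongs to the new contract and the probability includes the
calibration data and any randomisation.

\subsection{Resolution maps}

A \emph{status} is a nondecreasing map $s:[0,\infty)^d\to[0,\infty]$. Its \emph{resolution map} is
\begin{align}
 s^\flat(c)=\inf\{s(x\wedge c):\ x\in[0,\infty)^d,\ s(x\wedge c)<s(x)\},\qquad\inf\emptyset=\infty .
 \label{flat}
\end{align}

\begin{proposition}\label{prop:flat}
Let $s$ be a status, $c\in[0,\infty]^d$ and $t\in[0,\infty]$.
\begin{itemize}
\item[\rm(i)] The identity $s(x\wedge c)\wedge t=s(x)\wedge t$ holds for all $x$ if and only if
 $t\leq s^\flat(c)$.
\item[\rm(ii)] For finite $c$, the identity $s(x\wedge c)=s(x)\wedge s(c)$ holds for all $x$ if and
 only if $s(c)\leq s^\flat(c)$.
\item[\rm(iii)] If $s$ is an order statistic or the sum of the coordinates, then
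 $s^\flat(c)=\min_jc^{(j)}$.
\end{itemize}
\end{proposition}

Thus $s(X)$ is always observed subject to censoring at $s^\flat(C)$, and no larger function of $C$
has this property. By (ii), the restriction to minima in \citet[Theorem~1]{Bladt2026} comes from
requiring that the censoring variable be $s(C)$.

Fix a measurable \emph{score} $\sigma(w,x)$ such that each $\sigma(w,\cdot)$ is a status. The
candidate regions are $R_u(w)=\{x:\sigma(w,x)\geq u\}$, and we call $u$ the \emph{level}. Put
$U=\sigma(W,X)$, and let $D\geq0$ be any measurable function of $(W,C)$ with
$D\leq\sigma(W,\cdot)^\flat(C)$. The main example is
\begin{align}
 U=\widehat\Lambda(s(X)\mid W),\qquad D=\widehat\Lambda(s^\flat(C)\mid W),
 \label{PIT}
\end{align}
where $\widehat\Lambda$ is a fitted cumulative hazard of the status $s$. By
Proposition~\ref{prop:flat}, the triple
\begin{align}
 (W,\ U\wedge D,\ \Delta),\qquad\Delta=\ind\{U<D\},
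 \label{triple}
\end{align}
is observed, and Assumption~\ref{as:cic} gives $U\indep D\mid W$. Our procedures use only these
triples. They therefore apply also under ordinary right censoring, where $D$ is not recorded after a
failure. The convention $\Delta=\ind\{U\leq D\}$ may be used instead, with $D\geq u$ replacing $D>u$
below.

\section{Conformal calibration}\label{sec:method}

It remains to choose a level from the censored triples. This section gives the procedure and its
coverage properties.

\subsection{Weights and model errors}

Let $Y(u)=\ind\{U\geq u,\ D>u\}$ be the at-risk indicator and $G(u\mid w)=\P(D>u\mid W=w)$. A
\emph{weight function} is a measurable $\omega(u,w)\in(0,\infty]$ that is nondecreasing in $u$,
typically the reciprocal of an estimate of $G$. Where $\omega$ is finite, put
$r(u,w)=\omega(u,w)G(u\mid w)$.

\begin{definition}
The weights are \emph{correct} if $r(u,w)$ is a function of $u$ alone on $\{\omega<\infty\}$. The
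score is \emph{correct} if $U$ is independent of $W$.
\end{definition}

The weights $1/G$, with $1/0=\infty$, are correct. The score \eqref{PIT} is correct if
$\widehat\Lambda$ is the true cumulative hazard and is continuous, for $U$ is then standard
exponential given $W$. The law of $U$ need not be known, however. For example, the residual of an
accelerated-failure-time model with the right regression function is correct whatever the error
distribution. To measure departures from these two cases we use hazards.

\begin{assumption}[hazards]\label{as:haz}
The conditional law of $U$ given $W=w$ has a density on $[0,\infty)$, with hazard
$\lambda(u\mid w)$. Mass at infinity is allowed.
\end{assumption}

For the score \eqref{PIT}, $\lambda$ is the ratio of the true to the fitted hazard. Let
$\GF,\GG\in[1,\infty]$ be constants such that, for some finite nonnegative functions $\lambda_0$ and
$r_0$,
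\begin{align}
 \lambda_0(u)\leq\lambda(u\mid w)\leq\GF\lambda_0(u),\qquad r_0(u)\leq r(u,w)\leq\GG r_0(u)
 \qquad\text{on }\{\omega<\infty\}.
 \label{gammas}
\end{align}
An infinite constant means that the corresponding condition is dropped. A correct score permits
$\GF=1$, and correct weights permit $\GG=1$. Put
\begin{align}
 B=1+\frac{(\GF-1)(\GG-1)}{(\sqrt{\GF}+\sqrt{\GG})^2},
 \label{B}
\end{align}
with $B=\GF\wedge\GG$ if one of the constants is infinite.

\subsection{Product-limit calibration}

The \emph{risk set} at level $u$ is $\J(u)=\{i\leq n:Y_i(u)=1\}\cup\{n+1\}$, so the new contract is
always a member. The \emph{shares} of its members are
\begin{align*}
 p_i(u)=\frac{\omega(u,W_i)}{\Omega(u)},\qquad\Omega(u)=\sum_{j\in\J(u)}\omega(u,W_j),\qquad
 p^*_u=\max_{i\in\J(u)}p_i(u).
\end{align*}
If $\Omega(u)=\infty$, all shares are set to one.

\begin{algorithm}\label{alg:main}
Start with $m=1-\alpha$ and let $u$ increase from zero. At each level, do the following.
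\begin{enumerate}
\item If $m>1-p^*$ for the current risk set, stop.
\item If the risk set contains some $i\leq n$ with $U_i=u$, choose one, at random in case of ties.
 Replace $m$ by $m\{1+p_i/(1-p^*)\}$, remove $i$, recompute the shares and return to step~1.
\end{enumerate}
Let $\tau$ be the infimum of the levels at which the condition in step~1 is met, with
$\inf\emptyset=\infty$. The output is $\widehat R(W_{n+1})=R_\tau(W_{n+1})$.
\end{algorithm}

One may read $m$ as the coverage still owed to the new contract, given that it has survived to the
current level. The algorithm stops when one more failure could push $m$ above one. With equal
weights and $k$ calibration contracts at risk, a failure multiplies $m$ by $(k+1)/k$, so that
$(1-\alpha)/m$ is the Berliner--Hill estimator. If there is also no censoring, $\tau$ is the
$\lfloor\alpha(n+1)\rfloor$th smallest score, as in split conformal prediction. With unequal weights,
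the ordinary product-limit update would multiply $m$ by $1+p_i/(1-p_i)$. Replacing $p_i$ by $p^*$
in the denominator makes the increment proportional to $p_i$, which is what the proof of double
robustness uses.

Under Assumption~\ref{as:haz} there are no ties, and the procedure can be smoothed. Given a
\emph{gain} $g_u\geq0$ that depends on the history up to level $u$, with $g_\infty=0$, define
recursively
\begin{align}
 m_u=1-\alpha+\sum_{i\leq n:\ \Delta_i=1,\ U_i<u}g_{U_i}\,p_i(U_i),\qquad
 \beta(u)=m_u-g_u\{1-p_{n+1}(u)\}.
 \label{mbeta}
\end{align}
Algorithm~\ref{alg:main} uses the gain $m_u/(1-p^*_u)$ until it stops, and zero afterwards. The
\emph{smoothed gain} is $g_u=(m_u-L_u)_+$, where
\begin{align}
 L_u&=2V_u+\sup_{v\leq u}\max\Bigl\{0,\ m_v-\frac{1-m_v}{p^*_v},\ \ind\{p^*_v>1/2\}\Bigr\},
 \label{floor}\\
 V_u&=\sup_{0\leq v_0<\cdots<v_l\leq u}\ \sum_{k=1}^l\ \max_{i\in\J(v_k)}\{p_i(v_{k-1})-p_i(v_k)\}_+ .
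 \nonumber
\end{align}
With this gain and an independent $\xi\sim U(0,1)$, the \emph{smoothed region} is
\begin{align}
 \widetilde R(W_{n+1})=\{x:\ \beta(\sigma(W_{n+1},x))>\xi\}.
 \label{smooth}
\end{align}
The term $V_u$ serves to make $\beta$ nondecreasing (Lemma~\ref{lem:gain}). Hence $\widetilde R$ is
again an upper level set of the score, possibly empty, and so gives a lower prediction bound.

\subsection{Finite-sample coverage}

The first result places no condition on the weights beyond their definition, and parts (i) and
(ii) allow arbitrary lifetime and censoring distributions.

\begin{theorem}[exact double robustness]\label{thm:exact}
Under Assumption~\ref{as:cic}, the following hold for every $n$.
\begin{itemize}
\item[\rm(i)] If the weights are correct, then $\P(X\in\widehat R(W))\geq1-\alpha$ for any score.
\item[\rm(ii)] If the score is correct, then $\P(X\in\widehat R(W)\mid W)\geq1-\alpha$ almost surely
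 for any weights.
\item[\rm(iii)] Under Assumption~\ref{as:haz}, both statements hold for $\widetilde R$ with equality.
\end{itemize}
\end{theorem}

Calibration at a fixed horizon $c_0$ corresponds to a score depending on $s(X)\wedge c_0$, with
$D=\infty$ if $s(C)\geq c_0$ and $D=0$ otherwise. Part (i) thus covers both settings of
\citet[Theorem~3]{Bladt2026}. Part (ii) is a finite-sample counterpart of the asymptotic conditional
coverage in his Theorem~4. In the absence of covariates, the theorem gives exact coverage with
unit weights and a completely unknown censoring distribution.

The guarantee deteriorates only at second order when both models fail.

\begin{theorem}[bounded model errors]\label{thm:factor}
Suppose that Assumptions~\ref{as:cic} and~\ref{as:haz} hold, and that \eqref{gammas} holds with
$B<\infty$. Then, for every $n$,
\begin{align}
 \P(X\notin\widehat R(W))\leq B\alpha,\qquad
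 \frac\alpha B\leq\P(X\notin\widetilde R(W))\leq B\alpha .
 \label{factor}
\end{align}
If $\GF<\infty$, the same inequalities hold conditionally on $W$ with $\GF$ in place of $B$.
\end{theorem}

For example, if $\GF=\GG=1.5$ and $\alpha=0.1$, the miscoverage of $\widetilde R$ lies between
$0.096$ and $0.105$ at every sample size. The procedures do not use $\GF$ or $\GG$.

\subsection{Product rates}

Under an overlap condition, the model errors can be measured in mean square, and the
overcoverage of Algorithm~\ref{alg:main} can be bounded as well.

\begin{assumption}[overlap]\label{as:overlap}
There are finite positive constants $\ub$, $K$, $\pi$ and $\delta$ such that $\omega(u,w)=\infty$ for
$u\geq\ub$, while $1\leq\omega(u,w)\leq K$ and $G(u\mid w)\geq1/K$ for $u<\ub$. Moreover,
$\P(U\wedge D\geq\ub)\geq\pi$ and
\begin{align*}
 M:=\int_0^{\ub}\frac{\E[Y(u)\omega(u,W)\lambda(u\mid W)]}{\E[Y(u)\omega(u,W)]}\,du\geq\kappa+\delta .
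\end{align*}
\end{assumption}

Infinite weights merely end the search at level $\ub$. If either model is correct, then
$M=-\log\P(U\geq\ub)$, so the last condition says that the target level lies below $\ub$. For a
function $f$ on $[0,\ub)$, let $\|f\|_V$ be the sum of its supremum norm and its total variation.
With $\Lambda(u\mid w)=\int_0^u\lambda(v\mid w)\,dv$, define
\begin{align*}
 \varepsilon_F^2&=\int_0^{\ub}\Var\lambda(u\mid W)\,du,&
 \varepsilon_G^2&=\int_0^{\ub}\Var r(u,W)\,du,\\
 \zeta_F^2&=\E\Bigl[\sup_{u<\ub}|\Lambda(u\mid W)-u|^2\Bigr],&
 \zeta_G^2&=\E\bigl[\|r(\cdot,W)-1\|_V^2\bigr].
\end{align*}
We use the convention $0\cdot\infty=0$.

\begin{theorem}[product rates]\label{thm:rates}
Under Assumptions~\ref{as:cic}--\ref{as:overlap}, there is a constant $K_1$, depending only on
$\alpha$, $K$, $\pi$ and $\delta$, such that the following hold for every $n\geq1$.
\begin{itemize}
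\item[\rm(i)] $|\P(X\in\widetilde R(W))-(1-\alpha)|\leq K\varepsilon_F\varepsilon_G$.
\item[\rm(ii)] With $e=\min\{K\varepsilon_F\varepsilon_G,\ K_1\zeta_F\zeta_G\}$,
 \begin{align*}
  1-\alpha-e\leq\P(X\in\widehat R(W))\leq1-\alpha+e+K_1/n .
 \end{align*}
\item[\rm(iii)] If \eqref{gammas} holds with $B<\infty$, then
 \begin{align*}
  (1-\alpha)^B-K_1(B-1)/n\leq\P(X\in\widehat R(W))\leq(1-\alpha)^{1/B}+K_1/n .
 \end{align*}
\item[\rm(iv)] $\P(X\in\widehat R(W)\,\triangle\,\widetilde R(W))\leq2K\varepsilon_F\varepsilon_G+K_1/n$.
\end{itemize}
\end{theorem}

The second product in (ii) is useful when only the cumulative hazard is estimated well. Since
$\zeta_G$ is bounded in terms of $K$, the condition $\zeta_F\to0$ makes the coverage converge to
$1-\alpha$ whatever the weights. If both errors are of order $n^{-a}$, the coverage error in (i) is
$O(n^{-2a})$, and in (ii) it is $O(n^{-2a}+n^{-1})$. Part (iv) shows that the randomisation is slight
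when the product is small.

\section{Optimality and comparisons}\label{sec:opt}

Exact coverage alone could be achieved by reporting the whole space with probability $1-\alpha$ and
the empty set otherwise. We now show that our regions approach the oracle region at the efficient
rate, and that no consistent procedure is more robust.

\subsection{Efficiency}

\begin{proposition}\label{prop:eff}
Suppose that Assumptions~\ref{as:cic} and~\ref{as:overlap} hold, that the weights are correct, and
that $U$ is standard exponential and independent of $W$. Then, as $n\to\infty$,
\begin{align*}
 \sqrt n\,(\tau-\kappa)\overset{d}\longrightarrow N(0,v^2),\qquad
 v^2=\int_0^\kappa e^u\,\E[1/G(u\mid W)]\,du .
\end{align*}
\end{proposition}

The coverage given $W$ and the calibration data is here $e^{-\tau}$, which has asymptotic variance
$(1-\alpha)^2v^2$. At this distribution, the efficient influence function for estimating
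$\P(U\geq\kappa)$ from the triples \eqref{triple} is
$-(1-\alpha)\int_0^\kappa e^uG(u\mid W)^{-1}\,d\mathcal M(u)$, where $\mathcal M$ is the failure
martingale \citep{WestlingEtAl2024}. Its variance is also $(1-\alpha)^2v^2$. The finite-sample
guarantees therefore cost nothing, to first order, relative to augmented inverse weighting of the
same triples.

\subsection{A matching lower bound}

Fix a score and weights. We call a sequence of possibly randomised region rules $R^n$
\emph{consistent} on a class $\mathcal P$ of distributions if
$\P(X\in R^n(W)\,\triangle\,R_\kappa(W))\to0$ at every member of $\mathcal P$ for which the score and
the weights are correct and $U$ is standard exponential. Under Assumptions~\ref{as:cic}
and~\ref{as:overlap}, both $\widehat R$ and $\widetilde R$ are consistent, by
Proposition~\ref{prop:eff} and Theorem~\ref{thm:rates}\,(iv).

\begin{theorem}[optimality]\label{thm:lower}
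Let $\GF,\GG\in(1,\infty)$ and $\epsilon>0$, and take $U=\min_jX^{(j)}$ and $D=\min_jC^{(j)}$.
\begin{itemize}
\item[\rm(i)] There are a weight function and a class $\mathcal P$, whose members satisfy
 \eqref{gammas} and Assumptions~\ref{as:cic}--\ref{as:overlap} with common constants, such that
 every consistent sequence of rules based on the triples \eqref{triple} satisfies
 \begin{align*}
  \limsup_{n\to\infty}\ \inf_{\mathcal P}\ \P(X\in R^n(W))&\leq(1-\alpha)^B+\epsilon,\\
  \liminf_{n\to\infty}\ \sup_{\mathcal P}\ \P(X\in R^n(W))&\geq(1-\alpha)^{1/B}-\epsilon .
 \end{align*}
\item[\rm(ii)] For rules based on the full data $(W_i,C_i,Z_i)$, the same holds with right-hand sides
 $1-\alpha-a_1$ and $1-\alpha+a_2$. Here $a_1,a_2>0$ depend only on $(\alpha,\GF,\GG)$, and
 \begin{align*}
  a_1\sim(1-\alpha)-(1-\alpha)^B,\qquad a_2\sim(1-\alpha)^{1/B}-(1-\alpha),
 \end{align*}
 both as $\alpha\downarrow0$ and as $\GF,\GG\downarrow1$.
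\end{itemize}
\end{theorem}

Together with Theorem~\ref{thm:rates}\,(iii), part (i) shows that $(1-\alpha)^B$ and
$(1-\alpha)^{1/B}$ are the exact minimax limits of coverage under ordinary right censoring.
Algorithm~\ref{alg:main} attains both, for all $\GF$ and $\GG$ at once. Letting $\alpha\downarrow0$
in (ii) shows that neither side of \eqref{factor} holds with a smaller constant for any consistent
procedure, even when all censoring times are observed. The distributions used for (ii) have
$\varepsilon_F=O(\GF-1)$ and $\varepsilon_G=O(\GG-1)$, so the order of the bound in
Theorem~\ref{thm:rates}\,(i) cannot be improved either. When the censoring times are observed,
Theorem~\ref{thm:lower} identifies the minimax limits only to first order.

\subsection{Comparison with earlier guarantees}

The bounds of \citet{FarinaEtAl2025}, \citet{WangEtAl2026} and \citet{Mao2026} concern coverage
given the calibration data. For that quantity a fluctuation of order $n^{-1/2}$ is real, as
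Proposition~\ref{prop:eff} also shows. Integrating their bounds leaves a term of the same order in
the marginal coverage, and it is this term that Theorems~\ref{thm:exact}--\ref{thm:rates} remove.
We do not use the partial histories exploited in the latter two papers.

Our condition on the lifetime model concerns the law of the score up to level $\ub$, whereas
\citet[Theorem~4(ii)]{Bladt2026} needs only one conditional quantile to be consistent. As in
\citet{SesiaSvetnik2025}, one may report $\widehat R\cup R_\kappa$ for the score \eqref{PIT}. This
retains all our lower bounds on coverage and is valid also when just the fitted $\alpha$-quantile
is correct, but it gives up the upper bounds. Finally, Theorem~\ref{thm:rates} assumes bounded
weights, where Bladt's Theorem~4 assumes a moment condition. Theorems~\ref{thm:exact}
and~\ref{thm:factor} need neither.

\appendix

\section{Proofs}\label{app:proofs}

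\subsection*{Proofs for Section~\ref{sec:setup}}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
We always have $s(x\wedge c)\leq s(x)$. When the inequality is strict, the identity in (i) holds
precisely when $t\leq s(x\wedge c)$. This proves (i). Since $s(x\wedge c)\leq s(c)$, part (ii) is the
case $t=s(c)$.

For (iii), let $t=c^{(j)}$ be the smallest coordinate of $c$. The case $t=\infty$ is trivial. An
order statistic satisfies $s(x\wedge c)\geq s(x)\wedge t$. For the sum, $s(x\wedge c)<s(x)$ forces
$x^{(l)}>c^{(l)}$ for some $l$, and then $s(x\wedge c)\geq t$. So $s^\flat(c)\geq t$ in both cases.
For the $k$th order statistic, set $k-1$ coordinates other than $j$ to zero and the others to $t+1$.
Then $s(x\wedge c)=t<s(x)$. For the sum, use the vector constructed for $k=d$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:method}}

Suprema and infima over levels are universally measurable, and we work on the completed probability
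space. Assumptions~\ref{as:cic} and~\ref{as:haz} are in force in the four lemmas below. Write
$T=U_{n+1}$ and $I_u=\ind\{T\geq u\}$. At a given level $u$, abbreviate
\begin{align*}
 \lambda_i=\lambda(u\mid W_i),\qquad G_i=G(u\mid W_i),\qquad r_i=r(u,W_i),\qquad
 \bar\lambda=\sum_ip_i\lambda_i .
\end{align*}
Sums over $i$ without a stated range run over $\J(u)$.

Let $\Phi_u$ indicate that Algorithm~\ref{alg:main} passes every check at levels below $u$ and the
first check at level $u$, with $\Phi_\infty=0$. Its gain is $g_u=m_u/(1-p_u^*)$ if $\Phi_u=1$, and
zero otherwise. Given $W_{n+1}$, the variable $T$ is independent of $\tau$ and has no finite atoms.
Hence
\begin{align}
 \ind\{X\notin\widehat R(W)\}=\ind\{T<\tau\}=\Phi_T\qquad\text{almost surely.}
 \label{Phi}
\end{align}

\begin{lemma}\label{lem:gain}
For both gains, $g_u\leq1$, $m_u+g_up^*_u\leq1$, and $g_u=0$ whenever $p^*_u=1$. For the gain of
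Algorithm~\ref{alg:main}, $\beta(u)=-g_u\{p^*_u-p_{n+1}(u)\}$ if $\Phi_u=1$, and $\beta(u)=m_u$
otherwise. For the smoothed gain, $\beta$ is nondecreasing and $0\leq\beta(u)\leq1-g_u$.
\end{lemma}

\begin{proof}
If $\Phi_u=1$, then $m_u=g_u(1-p^*_u)$, so $m_u+g_up_u^*=g_u\leq1$ by step~1. The formula for $\beta$
follows. For the smoothed gain, if $m_u\leq1$ then \eqref{floor} gives $g_u\leq m_u$ and
$g_up^*_u\leq1-m_u$, and $g_u=0$ if $p^*_u>1/2$. For both gains, induction over the failures now
shows that $m$ never exceeds one. For the smoothed gain we also get
$0\leq\beta(u)\leq m_u+g_up^*_u-g_u\leq1-g_u$.

To prove monotonicity, let $v<u$ and write $p=p_{n+1}$. If $g_u=0$, then
$\beta(u)=m_u\geq m_v\geq\beta(v)$. Otherwise $p(u)\leq1/2$, $V_u<\infty$ and
$\beta(u)=L_u+g_up(u)$. If then $g_v=0$, we have $\beta(v)=m_v\leq L_v\leq\beta(u)$. If $g_v>0$, then
\begin{align*}
 \beta(u)-\beta(v)&=(L_u-L_v)\{1-p(u)\}+(m_u-m_v)p(u)+g_v\{p(u)-p(v)\}\\
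 &\geq V_u-V_v-\{p(v)-p(u)\}_+\geq0 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}[calibration identity]\label{lem:identity}
For both gains, $\E\beta(T)=1-\alpha+A_1-A_0$, where
\begin{align*}
 A_1=\int_0^\infty\E[I_ug_u\bar\lambda]\,du,\qquad
 A_0=\int_0^\infty\E[I_ug_u\lambda_{n+1}]\,du=\E g_T
\end{align*}
are finite. The same holds conditionally on $W_1,\ldots,W_{n+1}$.
\end{lemma}

\begin{proof}
Let $H(u)\geq0$ be a process whose value at $u$ does not depend on $U_i$ as long as $U_i\geq u$.
Conditioning on all covariates, all $D_j$ and all $U_j$ with $j\neq i$ gives
\begin{align}
 \E[H(U_i);U_i<\infty]=\int_0^\infty\E[\ind\{U_i\geq u\}H(u)\lambda_i]\,du .
 \label{comp}
\end{align}
Apply this with $H(u)=\ind\{T>u,\,D_i>u\}g_up_i(u)$ for each $i\leq n$, and with
$H(u)=g_u\{1-p_{n+1}(u)\}$ for $i=n+1$. We obtain
\begin{align*}
 \E m_T-(1-\alpha)&=\int_0^\infty\E[I_ug_u(\bar\lambda-p_{n+1}\lambda_{n+1})]\,du,\\
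 \E[g_T\{1-p_{n+1}(T)\}]&=\int_0^\infty\E[I_ug_u(1-p_{n+1})\lambda_{n+1}]\,du .
\end{align*}
Likewise $A_0=\E g_T\leq1$, and so $A_1\leq\alpha+1$. Subtracting the two displayed equations
completes the proof.
\end{proof}

The \emph{history} of contract $i$ at level $u$ consists of $W_i$, the path $(Y_i(v))_{v\leq u}$ and
its observed failure before $u$, if any. Call a variable \emph{symmetric at level $u$} if it is a
permutation-invariant function of $n+1$ histories, evaluated at the $n$ calibration histories and at
the history of a contract with covariates $W_{n+1}$ that is at risk throughout $[0,u]$. The
variables $p^*_u$, $\bar\lambda$, $\Phi_u$, $m_u$ and $g_u$ are symmetric for both gains, since their
definitions do not single out the new contract. Calibration contracts at risk at a fixed level have
$G_i>0$ almost surely. When also $G_{n+1}>0$, put $q_i=G_i^{-1}/\sum_{j\in\J(u)}G_j^{-1}$.

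\begin{lemma}[symmetrisation]\label{lem:sym}
Let $f\geq0$ be symmetric at level $u$, with $G_{n+1}>0$ almost surely on $\{f>0\}$. Then, for every
measurable $\varphi\geq0$,
\begin{align*}
 \E[I_uf\varphi(W_{n+1})]=\E\Bigl[I_uf\sum_iq_i\varphi(W_i)\Bigr].
\end{align*}
\end{lemma}

\begin{proof}
Let $f'$ be the same function evaluated at the actual histories of all $n+1$ contracts, so that
$f'=f$ on $\{Y_{n+1}(u)=1\}$. Given the calibration data, $W_{n+1}$ and $T$, the event
$\{D_{n+1}>u\}$ has probability $G_{n+1}$. By this and exchangeability,
\begin{align*}
 \E[I_uf\varphi(W_{n+1})]=\E\Bigl[f'\,\frac{Y_{n+1}(u)\varphi(W_{n+1})}{G_{n+1}}\Bigr]
 =\frac1{n+1}\E\Bigl[f'\sum_{i=1}^{n+1}\frac{Y_i(u)\varphi(W_i)}{G_i}\Bigr].
\end{align*}
Apply this formula once more, with the symmetric variable $f\sum_iq_i\varphi(W_i)$ in place of $f$
and with $1$ in place of $\varphi$. The right-hand side is unchanged.
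\end{proof}

\begin{lemma}[comparison]\label{lem:compare}
Suppose that \eqref{gammas} holds with $B<\infty$. If $f\geq0$ is symmetric at level $u$ and
vanishes when $p^*_u=1$, then
\begin{align*}
 B^{-1}\E[I_uf\lambda_{n+1}]\leq\E[I_uf\bar\lambda]\leq B\,\E[I_uf\lambda_{n+1}].
\end{align*}
\end{lemma}

\begin{proof}
On $\{f>0\}$ all weights in the risk set are finite, so if $\GF<\infty$,
\begin{align}
 \lambda_{n+1}/\GF\leq\bar\lambda\leq\GF\lambda_{n+1}.
 \label{pathwise}
\end{align}
This settles the case $\GG=\infty$. Let $\GG<\infty$. On $\{f>0\}$ some calibration contract is at
risk, and almost surely it has $r_i>0$. Hence $r_0(u)>0$ and $G_{n+1}>0$. By Lemma~\ref{lem:sym} it
suffices to show that
\begin{align}
 B^{-1}\sum_iq_i\lambda_i\leq\sum_ip_i\lambda_i\leq B\sum_iq_i\lambda_i .
 \label{twotype}
\end{align}
The ratios $p_i/q_i$ are proportional to $r_i$, so any two of them are within a factor $\GG$ of each
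other. This condition is symmetric in $p$ and $q$, so we need only prove the first inequality.

For $\GF=\infty$ it follows from $p_i\geq q_i/\GG$. Otherwise, we may assume $\lambda_0>0$ and write
$\lambda_i=\lambda_0\{1+(\GF-1)t_i\}$ with $t_i\in[0,1]$. Put $P=\sum_ip_it_i$ and $Q=\sum_iq_it_i$.
If $P=1$, then $Q=1$ and there is nothing to prove. If not, $z=P/(1-P)$ satisfies
$Q/(1-Q)\leq\GG z$, and therefore
\begin{align}
 \frac{1+(\GF-1)Q}{1+(\GF-1)P}\leq\frac{(1+\GF\GG z)(1+z)}{(1+\GF z)(1+\GG z)}
 =1+\frac{(\GF-1)(\GG-1)z}{(1+\GF z)(1+\GG z)}\leq B .
 \label{odds}
\end{align}
The last step uses $1+\GF\GG z^2\geq2z\sqrt{\GF\GG}$, which is an equality at $z=(\GF\GG)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $\alpha'$ denote the miscoverage of the region in question. For Algorithm~\ref{alg:main},
\eqref{Phi} and Lemma~\ref{lem:gain} give $\alpha'\leq1-\E\beta(T)$ and $A_0=\E g_T\leq\alpha'$. For
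the smoothed region, $\alpha'=1-\E\beta(T)$, and again $A_0\leq\alpha'$ because $g_T\leq1-\beta(T)$.
Lemma~\ref{lem:compare} with $f=g_u$ gives $A_0/B\leq A_1\leq BA_0$. Thus, by
Lemma~\ref{lem:identity}, in both cases
\begin{align*}
 \alpha'\leq\alpha+A_0-A_1\leq\alpha+(1-1/B)\alpha',
\end{align*}
which is $\alpha'\leq B\alpha$. For the smoothed region we also have
$\alpha'=\alpha+A_0-A_1\geq\alpha-(B-1)\alpha'$, which is $\alpha'\geq\alpha/B$. For the conditional
statement, repeat the argument given all covariates, using \eqref{pathwise} in place of
Lemma~\ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Under Assumption~\ref{as:haz}, all three parts follow from Theorem~\ref{thm:factor} with $\GG=1$ or
$\GF=1$. We reduce the general case to this one by stretching the level scale.

The proof of Theorem~\ref{thm:factor} used only that the covariates are exchangeable and that, given
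the covariates, the $U_i$ and $D_i$ are independent with laws determined by $W_i$. It therefore
remains valid conditionally on the empirical measure of $W_1,\ldots,W_{n+1}$. Condition on this
measure, and let $\nu$ be the sum of the $n+1$ conditional laws of the $U_i$, restricted to
$[0,\infty)$. The intervals $[u+\nu[0,u),\,u+\nu[0,u]]$, $u\geq0$, partition $[0,\infty)$. Let
$\lev(t)$ be the level whose interval contains $t$, with $\lev(\infty)=\infty$. This function is
continuous and nondecreasing. With independent uniform variables $\xi_i$, put
\begin{align*}
 U_i'=U_i+\nu[0,U_i)+\xi_i\nu\{U_i\},\qquad D_i'=D_i+\nu[0,D_i),\qquad
 \omega'(t,w)=\omega(\lev(t),w),
\end{align*}
leaving infinite values infinite. The first map sends the product of $\nu$ and the uniform law to a
measure bounded by Lebesgue measure. Hence each $U'_i$ has a conditional density on $[0,\infty)$.
Moreover, $D_i'>t$ if and only if $D_i>\lev(t)$. So correct weights remain correct, and so does a
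correct score.

On the stretched data, Algorithm~\ref{alg:main} makes the same checks and updates as on the original
data, with ties ordered by the $\xi_i$. Its cutoff $\tau'$ thus satisfies $\tau=\lev(\tau')$. Since
$T=\lev(U'_{n+1})$, the event $U'_{n+1}\geq\tau'$ implies $T\geq\tau$. Averaging over the empirical
measure proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The constant $K_1$ may change from line to line. Both gains vanish for $u\geq\ub$, and $\tau\leq\ub$.
Let $N$ be the number of $i\leq n$ with $U_i\wedge D_i\geq\ub$, and put $\eta=K/(N+1)$. For $u<\ub$
we have $\Omega(u)\geq N+1$ and $p^*_u\leq\eta$, and this remains true after a removal. Since $N$ is
binomial with success probability at least $\pi$,
\begin{align}
 \E(N+1)^{-k}\leq k!\,\E\frac1{(N+1)\cdots(N+k)}\leq\frac{k!}{\{(n+1)\pi\}^k},\qquad k\geq1 .
 \label{binom}
\end{align}

\emph{Step 1: the algorithm stops below $\ub$.} Put
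$a_i=\omega(U_i,W_i)$ if $\Delta_i=1$ and $U_i<\ub$, and $a_i=0$ otherwise. Terms with $a_i=0$ are
omitted from the sums below. If $\tau=\ub$, every observed failure below $\ub$ is processed. Since
$\log\{1+p_i/(1-p^*)\}\geq-\log(1-p_i)\geq p_i$ and $m\leq1$, this forces
$\sum_{i\leq n}a_i/\Omega(U_i)\leq\kappa$. Let $y(u)=\E[Y(u)\omega(u,W)]\geq\pi$. The inequality
$1/x\geq2/x_0-x/x_0^2$ shows that this sum is at least
\begin{align*}
 \Xi=\sum_{i\leq n}a_i\Bigl\{\frac2{ny(U_i)}
 -\frac{K+\sum_{j\leq n}Y_j(U_i)\omega(U_i,W_j)}{n^2y(U_i)^2}\Bigr\}.
\end{align*}
By \eqref{comp}, $\E[a_1/y(U_1)]=M$, and so $\E\Xi\geq M-2K^2/(n\pi^2)$. Changing one observation
changes $\Xi$ by at most $b/n$, where $b=5K^2/\pi^2$. The bounded-differences inequality
\citep{McDiarmid1989} gives $\P(\Xi\leq\E\Xi-t)\leq\exp(-2nt^2/b^2)$ for $t>0$. Since
$M\geq\kappa+\delta$, it follows that $\P(\tau=\ub)\leq K_1/n$.

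If $\tau<\ub$, some check below $\ub$ fails with $m$ at its final value $m_\infty$, so
$1-m_\infty\leq\eta$. For Algorithm~\ref{alg:main}, \eqref{Phi}, \eqref{binom} and
Lemma~\ref{lem:gain} therefore give
\begin{align}
 \E[1-m_T;T\geq\tau]\leq K_1/n,\qquad0\leq\P(X\in\widehat R(W))-\E\beta(T)\leq K_1/n .
 \label{slack}
\end{align}

\emph{Step 2: the first product.} For either gain, Lemma~\ref{lem:sym} gives
\begin{align}
 A_1-A_0=\E\int_0^{\ub}I_ug_u\sum_i(p_i-q_i)\lambda_i\,du .
 \label{bias}
\end{align}
Since $p_i=q_ir_i/\sum_jq_jr_j$, the inner sum is the covariance of $r_i$ and $\lambda_i$ under $q$,
divided by $\sum_jq_jr_j\geq1/K$. Its absolute value is thus at most
\begin{align*}
 K\Bigl[\sum_iq_i\{r_i-\E r(u,W)\}^2\Bigr]^{1/2}
 \Bigl[\sum_iq_i\{\lambda_i-\E\lambda(u\mid W)\}^2\Bigr]^{1/2}.
\end{align*}
Now use $g_u\leq1$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:sym} with $f=1$. This yields
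$|A_1-A_0|\leq K\varepsilon_F\varepsilon_G$, which proves (i). If $\varepsilon_G=0$, the covariance
vanishes almost everywhere, in agreement with our convention.

\emph{Step 3: the second product.} Take the gain of Algorithm~\ref{alg:main}, and assume
$\zeta_F<\infty$. Since $\sum_i(p_i-q_i)=0$, we may replace $\lambda_i$ by $\lambda_i-1$ in
\eqref{bias}. Let $J_i=\ind\{i\in\J(u)\}$ and $\Omega'=\sum_{j\leq n+1}J_j/G_j\geq N+1$. The integral
in \eqref{bias} then equals
\begin{align*}
 \sum_{i,j\leq n+1}\int_0^{\ub}f_{ij}(u)\,d\{\Lambda(u\mid W_i)-u\},\qquad
 f_{ij}=I_ug_u\frac{J_iJ_j(r_i-r_j)}{G_iG_j\Omega\Omega'} .
\end{align*}
The norm $\|\cdot\|_V$ is submultiplicative. The functions $I_u$, $\Phi_u$, $m_u$, $J_i$, $1/G_i$ and
$\omega(\cdot,W_i)$ are monotone and bounded by $K$, so each has norm at most $2K$. It follows that
$\Omega$, $\Omega'$ and $\max_iJ_i\omega(\cdot,W_i)$ have norm at most $K_1(n+1)$. With
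$\rho=(n+1)/(N+1)$, the reciprocals of $\Omega$ and $\Omega'$ have norm at most $K_1\rho^2/(n+1)$,
and so $\|p^*\|_V\leq K_1\rho^2$. Also $g_u=\Phi_um_u/\{1-(p_u^*\wedge\alpha)\}$, whence
$\|g\|_V\leq K_1\rho^2$. Altogether,
\begin{align*}
 \|f_{ij}\|_V\leq K_1\rho^6(n+1)^{-2}\bigl(\|r_i-1\|_V+\|r_j-1\|_V\bigr).
\end{align*}
Integration by parts bounds the $(i,j)$ term by $\|f_{ij}\|_V\sup_{u<\ub}|\Lambda(u\mid W_i)-u|$.
Omitting contracts $i$ and $j$ from the count $N$ can only increase $\rho$. The resulting variable is
independent of $(W_i,W_j)$, and has sixth moment at most $K_1$ by \eqref{binom}. The Cauchy--Schwarz
inequality gives $|A_1-A_0|\leq K_1\zeta_F\zeta_G$. With Step~2 and \eqref{slack}, this proves (ii).

\emph{Step 4: part (iii).} Keep the same gain, and let $\phi$ be a positive power function. Write
$\phi(m_T)-\phi(1-\alpha)$ as a sum of jumps and apply \eqref{comp} and \eqref{Phi}. This gives
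\begin{align*}
 \E[\phi(m_T);T\geq\tau]-\phi(1-\alpha)&=\int_0^{\ub}\E[I_u\Phi_u\Psi_u]\,du,\\
 \Psi_u&=\sum_i\lambda_i\{\phi(m+gp_i)-\phi(m)\}-\lambda_{n+1}\phi(m+gp_{n+1}),
\end{align*}
where the term $i=n+1$ has been added and subtracted. On $\{\Phi_u=1\}$ we have
$m\leq m+gp_{n+1}\leq g\leq1$ and $m/g=1-p^*\geq1-\alpha$.

For $\phi(t)=t^B$, convexity gives $\Psi_u\geq Bm^{B-1}g\bar\lambda-g^B\lambda_{n+1}$. By
Lemma~\ref{lem:compare} and \eqref{comp}, the integral is at least
\begin{align*}
 -\E\bigl[\Phi_T\,g_T^B\{1-(1-p^*_T)^{B-1}\}\bigr]\geq-(B-1)\E\eta/(1-\alpha),
\end{align*}
because $1-(1-p)^{B-1}\leq(B-1)p/(1-p)$. Since $\phi(m_T)\leq1$, the lower bound follows.

For $\phi(t)=t^{1/B}$, concavity gives
$\Psi_u\leq B^{-1}m^{1/B-1}g\bar\lambda-m^{1/B}\lambda_{n+1}$. In the same way, the integral is at
most $\E[\Phi_Tp^*_T/(1-p^*_T)]\leq\E\eta/(1-\alpha)$. The upper bound follows from
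$1-\phi(m_T)\leq1-m_T$ and \eqref{slack}.

\emph{Step 5: part (iv).} Mark the smoothed quantities by a tilde, and suppose $\Phi_u=1$. Induction
over the failures, using $\tilde g\leq\tilde m$ and $m\leq g$, shows that
$\tilde m_v\leq m_v\leq1-p^*_v$ for all $v\leq u$. If $\eta\leq1/2$, the supremum in \eqref{floor}
therefore vanishes, and $\tilde\beta(u)\leq2V_u+\eta$. If $\eta>1/2$, then $\tilde\beta(u)\leq2\eta$.
For $v<v'<\ub$ and $i\in\J(v')$, monotonicity of the weights gives
\begin{align*}
 p_i(v)-p_i(v')\leq\frac{K\{\Omega(v')-\Omega(v)\}_+}{(N+1)^2}
 \leq\frac K{(N+1)^2}\sum_{j\leq n+1}\{\omega(v',W_j)-\omega(v,W_j)\}.
\end{align*}
Hence $V_u\leq K^2(n+1)/(N+1)^2$, and $\E[\tilde\beta(T);T<\tau]\leq K_1/n$ by \eqref{binom}. Finally,
\begin{align*}
 \P(X\in\widehat R(W)\,\triangle\,\widetilde R(W))
 =\P(X\in\widehat R(W))-\P(X\in\widetilde R(W))+2\E[\tilde\beta(T);T<\tau],
\end{align*}
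and (iv) follows from (i) and (ii).
\end{proof}

\subsection*{Proofs for Section~\ref{sec:opt}}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Correct weights give the same shares as $1/G$. For $u\leq\ub$, let $\widehat A(u)$ be the sum of
$p_i(U_i)$ over the observed calibration failures up to level $u$. Since $\lambda\equiv1$, the
process $H_n(u)=\widehat A(u)-\int_0^u\{1-p_{n+1}(v)\}\,dv$ is a martingale in the filtration that
contains all $W_i$ and $D_i$ at level zero. Its integrands $p_i$ are bounded by $\eta=O_\P(1/n)$. By
the law of large numbers and dominated convergence,
\begin{align*}
 n\langle H_n\rangle(u)=\int_0^un\sum_{i\in\J(v),\,i\leq n}p_i(v)^2\,dv
 \longrightarrow\int_0^u\frac{\E[Y(v)/G(v\mid W)^2]}{(\E[Y(v)/G(v\mid W)])^2}\,dv
 =\int_0^ue^v\,\E[1/G(v\mid W)]\,dv .
\end{align*}
The predictable variations of $\sqrt nH_n$ thus converge to a continuous function, and the
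integrands of $\sqrt nH_n$ tend uniformly to zero in probability. By Rebolledo's theorem
\citep[Theorem~II.5.1]{AndersenEtAl1993}, $\sqrt nH_n$ converges weakly to a continuous Gaussian
martingale with this variance function.

By Step~1 of the preceding proof, with probability tending to one we have $\tau<\ub$ and
$\log\{m_\infty/(1-\alpha)\}=\kappa+O(\eta)$. Each processed failure contributes $p_i\{1+O(\eta)\}$
to this logarithm, and at most one observed failure in $[0,\tau]$ is unprocessed. Hence
$\widehat A(\tau)=\kappa+O_\P(1/n)$, that is, $\tau-\kappa=-H_n(\tau)+O_\P(1/n)$. It follows that
$\tau\to\kappa$ in probability, and then that $\sqrt n(\tau-\kappa)=-\sqrt nH_n(\kappa)+o_\P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $W$ be uniform on $[0,1]$, $X=(U,\ldots,U)$ and $C=(D,\ldots,D)$. Take $\ub=2\GF\kappa$, and
$\omega=1$ below $\ub$. Put
\begin{align*}
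 a=\frac1{1+\sqrt{\GF\GG}},\qquad b=\frac{\sqrt{\GG}}{\sqrt{\GF}+\sqrt{\GG}} .
\end{align*}
For the first inequality let $(p,q)=(a,b)$ and $(c_0,c_1)=(\GG,1)$. For the second let $(p,q)=(b,a)$
and $(c_0,c_1)=(1,\GG)$. In both cases $p=qc_1/\bar c$, where $\bar c=qc_1+(1-q)c_0$. By the equality
case of \eqref{odds}, the ratio $B'=\{1+(\GF-1)q\}/\{1+(\GF-1)p\}$ equals $B$ in the first case and
$1/B$ in the second.

\emph{Step 1: hidden types.} Define $t(v)$ for $v\geq0$ by
$pe^{-\GF t(v)}+(1-p)e^{-t(v)}=e^{-v}$, so that $1/\GF\leq t'(v)\leq1$. Fix an integer $\ell\geq1$
and put $h=\kappa/\ell$. Divide the levels into the blocks $[(k-1)h,kh)$, $k<\ell$, and a last block
$[(\ell-1)h,\infty)$. Given a type $\theta\in\{0,1\}^\ell$, let $U$ and $D$ be independent, with
\begin{align*}
 \lambda(u\mid\theta)=\GF^{\theta_k}\,t'(u-(k-1)h),\qquad G(u\mid\theta)=\GG^{-k}c_{\theta_k}
 \qquad\text{for $u$ in block $k$.}
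\end{align*}
The function $G(\cdot\mid\theta)$ is nonincreasing and at most one. Any step function
$w\mapsto\theta(w)$ defines a distribution that satisfies \eqref{gammas}. It also satisfies
Assumptions~\ref{as:cic}--\ref{as:overlap}, with $K=\GG^\ell$, $\pi=\GG^{-\ell}e^{-\GF\ub}$ and
$\delta=\kappa$.

\emph{Step 2: the mixture looks correct.} Let the coordinates of $\theta$ be i.i.d.\ Bernoulli$(q)$,
and put $\vartheta=qe^{-\GF t(h)}+(1-q)e^{-t(h)}$. For $u$ in block $k$, averaging over $\theta$ gives
\begin{align*}
 \P(U\geq u,\ D>u)=\vartheta^{k-1}\GG^{-k}\,\bar c\,e^{-\{u-(k-1)h\}}=:G_0(u)e^{-u}.
\end{align*}
Within a block, the subdensity of an observed failure is minus the derivative of this expression,
which is again $G_0(u)e^{-u}$. The function $G_0$ is positive and constant on blocks, with
$G_0(0)\leq1$. It is nonincreasing because the left-hand side is. The averaged law of
$(U\wedge D,\Delta)$ is therefore the same as under the distribution $P_0$ for which $W$, $U$ and $D$
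are independent, $U$ is standard exponential and $\P(D>u)=G_0(u)$. Under $P_0$ the score and the
weights are correct. Let $\mathcal P$ consist of $P_0$ and the distributions of Step~1, for both
choices of $(p,q)$, enlarging $K$ if necessary.

Let $Q$ be the averaged law of $U$. Then $Q([\kappa,\infty))=\vartheta^\ell$. Since $q/p$ and
$(1-q)/(1-p)$ are at most $\GG$, the density of $Q$ is at most $\GG^\ell e^{-u}$.

\emph{Step 3: indistinguishability.} Let $Q_n$ be the law under which the calibration triples come
from $P_0$, while the new contract has independent $W\sim U(0,1)$ and $U\sim Q$. By consistency at
$P_0$ and the density bound, $Q_n(X\in R^n(W))\to\vartheta^\ell$. Now split $[0,1]$ into $H$ equal
cells, and give the cells independent random types as in Step~2. Unless two of the $n+1$ covariates
fall in the same cell, the types of the contracts are i.i.d. The coverage averaged over these
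assignments thus differs from $Q_n(X\in R^n(W))$ by at most $(n+1)^2/H$. Letting $H\to\infty$ for
fixed $n$ shows that
\begin{align*}
 \inf_{\mathcal P}\P(X\in R^n(W))\leq Q_n(X\in R^n(W))\leq\sup_{\mathcal P}\P(X\in R^n(W)).
\end{align*}
As $h\to0$ we have $\vartheta=1-\{B'+o(1)\}h$, so $\vartheta^\ell\to e^{-B'\kappa}=(1-\alpha)^{B'}$
as $\ell\to\infty$. Taking $\ell$ large proves (i).

\emph{Step 4: observed censoring times.} Take $\ell=1$. Then $D\in\{0,\infty\}$, so $C$ and $Z$ are
almost surely functions of the triple, and Step~3 applies to rules based on the full data. The
limiting coverage $\vartheta$ satisfies
\begin{align*}
 1-\alpha-\vartheta=(q-p)\{e^{-t(\kappa)}-e^{-\GF t(\kappa)}\}.
\end{align*}
Let $a_1$ and $a_2$ be the absolute values of this expression in the two cases. As
$\alpha\downarrow0$, it is asymptotic to $(B'-1)\alpha$. As $\GF,\GG\downarrow1$, we have
$t(\kappa)\to\kappa$, $b-a\sim(\GG-1)/4$ and $B-1\sim(\GF-1)(\GG-1)/4$, so it is asymptotic to
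$(1-\alpha)\kappa(B'-1)$. In both limits these are also the asymptotics of
$(1-\alpha)-(1-\alpha)^{B'}$, which proves (ii).
\end{proof}

\end{document}
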